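# A spin coboundary for the Berger space, and its Eells–Kuiper invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit spin 8-manifold bounded by the Berger space $SO(5)/SO(3)$. It carries a circle action with four fixed points. Their weights give, by a short hand calculation, the theorem of Goette, Kitchloo and Shankar that the Eells–Kuiper invariant of the Berger space is $\pm 27/1120$.

## Introduction

Let $M$ be a closed oriented 2-connected 7-manifold that is a rational homology sphere, and let $W$ be a compact spin manifold with $\partial W=M$. Then $H^4(W,M;\mathbb Q)\cong H^4(W;\mathbb Q)$, so the number $p_1^2[W]\in\mathbb Q$ is defined. The Eells–Kuiper invariant [EK] is

$$
\operatorname{ek}(M)=\frac{p_1^2[W]-4\operatorname{sign}(W)}{2^7\cdot 7}\in\mathbb Q/\mathbb Z. \tag{1}
$$

It does not depend on $W$, and it changes sign with the orientation.

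From now on $M=SO(5)/SO(3)$ is the Berger space, where $SO(3)$ acts irreducibly on $\mathbb R^5$.

**Theorem A** (Goette–Kitchloo–Shankar [GKS]). *Depending on the orientation, $\operatorname{ek}(M)=\pm\frac{27}{1120}$.*

Together with [KS] and [CE], this is how [GKS] shows that $M$ is diffeomorphic to an $S^3$-bundle over $S^4$.

**Previous proofs.** The authors of [GKS] note that no explicit coboundary of $M$ had been found. They therefore replace (1) by an analytic formula involving $\eta$-invariants. Their proof uses Goette's formula for $\eta$-invariants of homogeneous spaces [G1], a spectral flow estimate, a Chern–Simons integral and machine calculations.

A second approach is due to Goette [G2]. He proves an adiabatic limit theorem for $\eta$-invariants of Seifert fibrations. It expresses the Eells–Kuiper invariants of a family of cohomogeneity one manifolds, which includes $M$, through generalised Dedekind sums. Both approaches are surveyed in [G3].

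**What is new.** We construct a coboundary and use the definition (1) directly.

**Theorem B.** *The Berger space bounds an explicit compact spin manifold $W$ with*

$$
\operatorname{sign}(W)=1,\qquad p_1^2[W]=-\tfrac{88}{5}.
$$

Theorem A follows, because $(-\frac{88}5-4)/896=-\frac{27}{1120}$.

To my knowledge, this is the first explicit spin coboundary of $M$ and the first proof of Theorem A without $\eta$-invariants. The proof needs no computer and no result of [GKS], [G1] or [G2]. Beyond textbook topology and the slice theorem, it uses only the localisation formula for isolated fixed points, stated as (4) below.

The idea is as follows. The space $M$ is a quotient of $Sp(2)$ by $SU(2)$, and $Sp(2)$ bounds a disc bundle over $S^7$. The quotient of this disc bundle is smooth except for a family of $\mathbb C^3/\mathbb Z_3$ singularities, which we resolve. The singular quotient is the disc bundle of the Seifert fibration used in [GWZ] and [G2]. The resolution of $\mathbb C^3/\mathbb Z_3$ by $\mathcal O(-3)$ is classical.

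## 1. The coboundary

Let $G=SU(2)$. Let $T$ be its maximal torus of matrices $\tau(t)=\operatorname{diag}(t,t^{-1})$, and let $N$ be the normaliser of $T$. The representation $V=\operatorname{Sym}^3\mathbb C^2$ has an orthonormal basis $f_3,f_1,f_{-1},f_{-3}$ of normalised monomials, with $\tau(t)f_k=t^kf_k$. Write $\mathbb C_k=\mathbb Cf_k$.

The quaternionic structure of $\mathbb C^2$ induces a $G$-equivariant antiunitary map $j$ of $V$ with $j^2=-1$ and $j\mathbb C_k=\mathbb C_{-k}$. Put $\mathbb Hu=\mathbb Cu+\mathbb C\,ju$.

Thus $G$ is a subgroup of $Sp(V)=Sp(2)$. It contains $-1$, and $\Lambda^2V=\mathbb C\oplus\operatorname{Sym}^4\mathbb C^2$. So $G$ is the preimage of the irreducible $SO(3)$ under the double covering $Sp(2)\to SO(5)$. After inversion in the group, we have

$$M=G\backslash Sp(2).$$

The map $\pi_3(G)\to\pi_3(Sp(2))$ is multiplication by $3^2+1^2=10$. This gives the well-known fact that $M$ is a 2-connected rational homology sphere.

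Consider the $D^4$-bundle over $S^7$

$$
Y=\{(u,v)\in V\times V:\ |u|=1,\ |v|\le 1,\ v\perp\mathbb Hu\},
$$

with the diagonal action of $G$. Its boundary is the set of quaternionic orthonormal bases of $V$, which is $Sp(2)$. Hence $X=Y/G$ has boundary $M$. The circle action

$$
t\cdot(u,v)=(t^3u,\,t^2v),\qquad t\in S^1\subset\mathbb C, \tag{2}
$$

preserves $Y$ and commutes with $G$.

Put $\omega=e^{2\pi i/3}$, $\gamma=\tau(\omega^{-1})$ and $\Gamma=\langle\gamma\rangle\cong\mathbb Z_3$. Let

$$S=\{(u,0)\in Y: u\in\mathbb Hf_3\}\cong S^3 .$$

**Lemma 1.** *The set of points of $Y$ with nontrivial stabiliser in $G$ is $F=G\cdot S$. Every point of $S$ has stabiliser $\Gamma$, and $S$ is the fixed set of $\Gamma$.*

*Proof.* Clearly $\Gamma$ fixes $S$. Suppose that $\tau(t)\ne1$ fixes $(u,v)\in Y$. Then $t^3=1$ and $u,v\in\mathbb C_3\oplus\mathbb C_{-3}=\mathbb Hu$. Since $v\perp\mathbb Hu$, we get $v=0$, so $(u,v)\in S$.

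Every element of $G$ is conjugate into $T$. Hence $F=G\cdot S$, and every nontrivial element of a stabiliser has order 3. Unit quaternions of order 3 have real part $-\frac12$, so distinct elements of a stabiliser have inner product $-\frac12$. There are at most three such elements, since the sum of four would have squared length $4-6<0$. ∎

The normaliser of $\Gamma$ is $N$. So $F\cong G\times_NS$ is a closed 5-dimensional submanifold of the interior of $Y$, of codimension 6. The group $N/\Gamma$ acts freely on $S$, and $S/T\cong S^2$. The singular set of $X$ is therefore

$$\Sigma=F/G=S/N\cong\mathbb{RP}^2 .$$

Let $\nu$ be the normal bundle of $F$ in $Y$, restricted to $S$. A $(G\times S^1)$-invariant tubular neighbourhood of $F$ identifies a neighbourhood of $\Sigma$ in $X$ with $\nu/N$.

The element $\gamma$ has order 3 and fixes no nonzero vector of $\nu$. So $\nu$ has a unique complex structure in which $\gamma$ acts as the scalar $\omega$. The torus $T$ and the circle (2) commute with $\gamma$, and thus act complex linearly. The elements of $N\setminus T$ invert $\gamma$, and thus act antilinearly.

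For a 3-dimensional complex vector space $U$, let

$$
K(U)=\big((U\setminus0)\times\mathbb C\big)\big/\!\sim,\qquad(\lambda z,w)\sim(z,\lambda^3w)\quad(\lambda\in\mathbb C^*).
$$

This is the total space of $\mathcal O(-3)\to\mathbb P(U)$. The proper map

$$
\beta:K(U)\to U/\langle\omega\rangle,\qquad[z,w]\mapsto w^{1/3}z,
$$

collapses the zero section to the origin and is biholomorphic elsewhere. Linear isomorphisms $A$ act by $[z,w]\mapsto[Az,w]$, and antilinear ones by $[z,w]\mapsto[Az,\bar w]$. Both actions commute with $\beta$, and the scalar $\omega$ acts trivially.

Apply this construction to each fibre of $\nu$. We obtain a bundle $K(\nu)\to S$ on which $N/\Gamma$ acts freely, so $K(\nu)/N$ is a smooth 8-manifold.

**Definition.** $W$ is obtained from $X$ by replacing $\nu/N$ with $K(\nu)/N$, glued by $\beta$ away from the zero section.

Then $W$ is a compact connected smooth 8-manifold with boundary $M$, and the action (2) induces a smooth circle action on it. The exceptional set $E=\mathbb P(\nu)/N$ is a $\mathbb{CP}^2$-bundle over $\mathbb{RP}^2$, so $\pi_1(E)=\mathbb Z_2$. Its normal bundle has real rank 2 and restricts to $\mathcal O(-3)$ on each fibre $\mathbb{CP}^2$. This normal bundle is not orientable, because $N\setminus T$ conjugates $w$.

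**Lemma 2.** *$W$ is spin, and $H^i(W;\mathbb Q)=0$ for $i=1,2,3$.*

*Proof.* Since $Y\simeq S^7$ and $F$ has codimension 6, the complement $Y\setminus F$ is 4-connected by general position. Its free quotient $W\setminus E$ by $G\cong S^3$ is therefore 3-connected. For $i=1,2,3$ and $R=\mathbb Q$ or $\mathbb Z_2$, the Thom isomorphism now gives a surjection

$$
H^{i-2}(E;\widetilde R)\cong H^i(W,W\setminus E;R)\longrightarrow H^i(W;R),
$$

where $\widetilde R$ is twisted by the orientation of the normal bundle of $E$.

For $R=\mathbb Q$ the left side vanishes. For $i=2$ this is because the twisting is nontrivial, and for $i=3$ it is because $\pi_1(E)$ is finite.

For $R=\mathbb Z_2$ we get $H^1(W;\mathbb Z_2)=0$, so $W$ is orientable. We also see that $H^2(W;\mathbb Z_2)$ is generated by the class dual to $E$. On a line $\ell$ in a fibre $\mathbb{CP}^2$, this class takes the value $-3\not\equiv0 \pmod 2$. So it suffices to check that $w_2(W)$ vanishes on $\ell$. We have

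$$TW|_\ell\cong\mathbb R^2\oplus T\mathbb{CP}^2|_\ell\oplus\mathcal O(-3),$$

and hence $\langle w_2(W),[\ell]\rangle\equiv3-3=0$. ∎

## 2. The fixed points

We first fix an orientation. Along the zero section of $Y$,

$$
T_{(u,0)}Y=\big(\mathbb R\,iu\oplus(\mathbb Cu)^\perp\big)\times(\mathbb Hu)^\perp .
$$

Orient $Y$ by $iu$ followed by the complex orientations of the other two summands. Orient the Lie algebra $\mathfrak g$ of $G$ by the coordinates $(s,z)\in\mathbb R\oplus\mathbb C$ in

$$
\xi(s,z)=\begin{pmatrix}is&-\bar z\\ z&-is\end{pmatrix}.
$$

Orient $W$ by requiring $TY\cong\mathfrak g\oplus TW$ on $Y\setminus F$, and give $M$ the boundary orientation.

We say that an isolated fixed point has *weights* $m_1,\dots,m_4$ if its tangent space, as an oriented representation, is $\mathbb C^4$ with $t$ acting by $\operatorname{diag}(t^{m_1},\dots,t^{m_4})$. The numbers $d=m_1m_2m_3m_4$ and $q=m_1^2+\dots+m_4^2$ depend only on the fixed point.

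**Lemma 3.** *The circle action on $W$ has exactly four fixed points. They lie in the interior and have the following weights.*

| point | weights | $d$ | $q$ |
|---|---|---|---|
| $P_1$ | $-6,\ 12,\ -1,\ -5$ | $-360$ | $206$ |
| $P_2$ | $-6,\ 9,\ 1,\ -4$ | $216$ | $134$ |
| $P_3$ | $-6,\ -3,\ 5,\ 4$ | $360$ | $86$ |
| $P_4$ | $-6,\ 12,\ -7,\ 11$ | $5544$ | $350$ |

*Proof.* **Fixed points in $X$.** If $[u,v]\in X$ is fixed, then $(3iu,2iv)=(\xi u,\xi v)$ for some $\xi\in\mathfrak g$. Moving $(u,v)$ by $G$, we may assume that $\xi=\xi(s,0)$, which acts on $\mathbb C_k$ by $iks$. Then $u\in\mathbb C_k$ for some $k$ with $ks=3$. Moving by $N$, we may assume that $u=f_k$ with $k\in\{1,3\}$. The eigenvalues of $\xi$ on $V$ are odd multiples of $i$, so $\xi v=2iv$ forces $v=0$.

Thus the only candidates are the images of $y_1=(f_1,0)$ and $y_3=(f_3,0)$. Both are fixed, because $y_k$ is fixed by the action

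$$
(u,v)\mapsto\tau(t^{-3/k})\,(t^3u,\,t^2v), \tag{3}
$$

which induces the same action on $X$ as (2).

The point $y_3$ lies in $S$. The stabiliser of $y_1$ in $G$ is finite and normalised by $T$, hence centralised by $T$, hence contained in $T$. It is therefore trivial, and $[y_1]$ is a smooth point of $X$.

**Their weights.** For $k=1,3$ we have

$$
\xi(s,z)f_k=iks\,f_k+c_k\,z\,f_{k-2}+c_k'\,\bar z\,f_{k+2},
$$

with constants $c_k\neq0$ and $c_k'$, and with $f_5=0$. So the tangent space $\mathfrak g\,y_k$ of the orbit projects isomorphically onto $\mathbb R\,if_k\oplus\mathbb C_{k-2}$, preserving orientation. The slice representation $T_{y_k}Y/\mathfrak g\,y_k$ is therefore the sum $L_k$ of the remaining weight spaces, with its complex orientation:

$$
L_1=(\mathbb C_3\oplus\mathbb C_{-3})\times(\mathbb C_3\oplus\mathbb C_{-3}),\qquad
L_3=(\mathbb C_{-3}\oplus\mathbb C_{-1})\times(\mathbb C_{-1}\oplus\mathbb C_{1}).
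$$

The action (3) has weight $3-3l/k$ on $\mathbb C_l$ in the first factor, and weight $2-3l/k$ on $\mathbb C_l$ in the second. On $L_1$ the weights are $(-6,12,-7,11)$, which gives $P_4=[y_1]$.

On $L_3$ the weights are $(6,4,3,1)$, and $\gamma$ acts by $(1,\omega,\omega,\bar\omega)$. Conjugate the first and last coordinates, which preserves the orientation. Now $\gamma$ acts by $(1,\omega,\omega,\omega)$. So the first coordinate is tangent to $\Sigma$, and the other three are complex coordinates on $\nu_{y_3}$. The weights have become

$$
-6\ \text{ on }T\Sigma,\qquad(a_1,a_2,a_3)=(4,3,-1)\ \text{ on }\nu_{y_3}.
$$

**Fixed points over $[y_3]$.** The $a_i$ are distinct, so the fixed points in $\mathbb P(\nu_{y_3})$ are the three coordinate points $P_1,P_2,P_3$. In the chart $[(1,z_2,z_3),w]$ of $K(\nu_{y_3})$ around $P_1$, the circle acts by

$$
[(t^{a_1},\,t^{a_2}z_2,\,t^{a_3}z_3),\,w]=[(1,\,t^{a_2-a_1}z_2,\,t^{a_3-a_1}z_3),\,t^{3a_1}w].
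$$

The other two charts are analogous. Since $\beta$ is holomorphic, these coordinates and the one on $\Sigma$ give the orientation of $W$. So the weights at $P_i$ are $-6$, $3a_i$ and the two differences $a_l-a_i$ with $l\ne i$. These are the first three rows of the table. ∎

## 3. The characteristic numbers

All cohomology in this section is rational. Write $H^*(BS^1)=\mathbb Q[h]$, with $h$ the standard generator of degree 2.

Let $Z$ be a compact oriented 8-manifold with a circle action whose fixed set consists of interior points $P_1,\dots,P_n$. Let $d_i$ and $q_i$ be the product and the sum of squares of the weights at $P_i$. The localisation formula of Atiyah–Bott [AB] and Berline–Vergne [BV] states that

$$
\int_Z a=\sum_{i=1}^n\frac{a|_{P_i}}{d_i\,h^4}\qquad\text{for } a\in H^*_{S^1}(Z,\partial Z). \tag{4}
$$

It is usually stated for closed manifolds. The relative form follows by extending $a$ by zero to the double of $Z$.

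On $\mathbb Q^n$ consider the bilinear form $\langle x,x'\rangle=\sum_i x_ix_i'/d_i$ and the vectors $\mathbf 1=(1,\dots,1)$ and $\mathbf q=(q_1,\dots,q_n)$.

**Lemma 4.** *Suppose that $Z$ is connected, that $\partial Z$ is a rational homology sphere, and that $H^i(Z)=0$ for $i=1,2,3$. Then $\langle\mathbf 1,\mathbf 1\rangle\ne0$ and*

$$
\operatorname{sign}(Z)=\sum_i\operatorname{sgn}d_i-\operatorname{sgn}\langle\mathbf 1,\mathbf 1\rangle,\qquad
p_1^2[Z]=\langle\mathbf q,\mathbf q\rangle-\frac{\langle\mathbf q,\mathbf 1\rangle^2}{\langle\mathbf 1,\mathbf 1\rangle}.
$$

*Proof.* The exact sequence of the pair gives $H^i(Z,\partial Z)=0$ for $i\le3$ and $H^4(Z,\partial Z)\cong H^4(Z)$. By Lefschetz duality, the intersection form is nondegenerate and $H^i(Z)=0$ for $i\ge5$. The Euler characteristic of $Z$ equals that of its fixed set, so $\dim H^4(Z)=n-1$.

The Serre spectral sequence over $BS^1$ now shows two things:

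- each $\alpha\in H^4(Z,\partial Z)$ has a unique lift $\tilde\alpha\in H^4_{S^1}(Z,\partial Z)$;
- the kernel of $H^4_{S^1}(Z)\to H^4(Z)$ is spanned by $h^2$.

Define $r(\alpha)\in\mathbb Q^n$ by $\tilde\alpha|_{P_i}=r(\alpha)_i\,h^2$. Apply (4) to a product $\tilde\alpha\tilde\alpha'$, and also to $\tilde\alpha$, whose integral vanishes for degree reasons. This gives

$$
\langle r(\alpha),r(\alpha')\rangle=\int_Z\alpha\alpha',\qquad\langle r(\alpha),\mathbf 1\rangle=0 .
$$

Since the intersection form is nondegenerate, $r$ is injective. By counting dimensions, it is an isometry onto $\mathbf 1^\perp$. So $\mathbf 1^\perp$ is nondegenerate. Hence $\langle\mathbf 1,\mathbf 1\rangle\neq0$ and $\mathbb Q^n=\mathbf 1^\perp\oplus\mathbb Q\mathbf 1$, which proves the signature formula.

Now let $\alpha$ be the class that maps to $p_1(Z)$. In $H^4_{S^1}(Z)$, its lift $\tilde\alpha$ differs from the equivariant Pontryagin class by a multiple of $h^2$. The equivariant Pontryagin class restricts to $q_ih^2$ at $P_i$. So $r(\alpha)\in\mathbf q+\mathbb Q\mathbf 1$, and $r(\alpha)$ is the orthogonal projection of $\mathbf q$ to $\mathbf 1^\perp$. The second formula is the identity $p_1^2[Z]=\langle r(\alpha),r(\alpha)\rangle$. ∎

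**Proof of Theorem B.** By Lemma 2, $W$ is a spin coboundary of $M$. By Lemmas 2 and 3, we may apply Lemma 4 to it.

The formula for $p_1^2$ is unchanged if we add a multiple of $\mathbf 1$ to $\mathbf q$. We use

$$\mathbf q'=\mathbf q-350\cdot\mathbf 1=(-144,-216,-264,0).$$

The table gives

$$
\begin{aligned}
\langle\mathbf 1,\mathbf 1\rangle&=-\tfrac1{360}+\tfrac1{216}+\tfrac1{360}+\tfrac1{5544}=\tfrac{10}{2079},\\
\langle\mathbf q',\mathbf 1\rangle&=\tfrac25-1-\tfrac{11}{15}=-\tfrac43,\\
\langle\mathbf q',\mathbf q'\rangle&=-\tfrac{288}5+216+\tfrac{968}5=352 .
\end{aligned}
$$

Therefore

$$
\operatorname{sign}(W)=(-1+1+1+1)-1=1,\qquad
p_1^2[W]=352-\frac{16}{9}\cdot\frac{2079}{10}=-\frac{88}{5}.
$$

This proves Theorem B. By (1), $\operatorname{ek}(M)=-\frac{27}{1120}$ for our orientation and $+\frac{27}{1120}$ for the opposite one, which is Theorem A. ∎

**Remark (the sign).** In [GKS] the value $-\frac{27}{1120}$ is obtained for the orientation given by a basis $e_1,\dots,e_7$ of $\mathfrak{so}(5)/\mathfrak{so}(3)$. That orientation agrees with ours.

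Indeed, at the boundary point $[f_3,f_1]$, the argument of Lemma 3 identifies $TW$ with $L_3$, and the outward normal is $(0,f_1)$. So $M$ is oriented there by the velocity of the action $(u,tv)$, followed by the three rotation planes of the action $(t^3u,tv)$, oriented so that their weights are $2,4,6$. Passing to $Sp(2)/G$ by inversion reverses the velocity and all three rotations, so the same rule holds there.

In the notation of [GKS, §2.1], these two circles are generated by $e_{12}-e_{34}$ and $4e_{12}+2e_{34}$. The first generator projects to a positive multiple of $e_1$. The second rotates the planes $(e_2,e_4)$, $(e_3,e_7)$ and $(e_6,e_5)$ positively. The permutation $(1,2,4,3,7,6,5)$ is even, so the orientations agree.
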